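\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ua}{\underline{a}}
\newcommand{\Mgn}{\mathcal{M}_{g,n}}
\newcommand{\Mgnb}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\Mgbm}{\overline{\mathcal{M}}_{g,1}}
\DeclareMathOperator{\Ter}{Ter}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ewt}{ewt}
\DeclareMathOperator{\Spec}{Spec}
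\DeclareMathOperator{\Proj}{Proj}

\title{Extremal divisors in $\Mgnb$ from curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Polishchuk's map from $\Mgbm$ to the moduli space of curves marked at a non-Weierstrass point is a birational contraction if and only if $g\leq 15$. Our method bounds the moduli of curve singularities, and shows that the Weierstrass divisor is rigid and extremal for $g\leq 15$, as are all of Logan's divisors in $\Mgnb$ for $g+n\leq 16$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Weierstrass divisor $W$ in $\Mgbm$ is the closure of the locus of smooth pointed curves $[C,p]$ with $h^0(C,gp)\geq 2$. Whether it spans an extremal ray of the pseudo-effective cone is a basic question in the birational geometry of $\Mgbm$, and an answer has been available only in small genus~\cite{Farkas}\cite{ChenSurvey}. More generally, for $g\geq 2$ and positive integers $\ua=(a_1,\dots,a_n)$ with $\sum a_i=g$, Logan~\cite{Logan} introduced the divisor
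\begin{equation*}
D_{\ua}=\overline{\{[C,p_1,\dots,p_n]\in\Mgn \mid h^0(C,a_1p_1+\dots+a_np_n)\geq 2\}},
\end{equation*}
so that $W=D_{(g)}$.

Polishchuk~\cite{P1} constructed an affine moduli scheme of arbitrarily singular reduced pointed curves on which $\sum a_ip_i$ is nonspecial, with a nonzero tangent vector at each marked point. Let $X_{\ua}$ be the component of smoothable curves. For $n=1$, rescaling the tangent vector gives a projective variety $Y_g=\Proj\OO(X_{(g)})$ and a birational map
\begin{equation*}
\phi_g:\Mgbm\dashrightarrow Y_g.
\end{equation*}
With the extremality of $W$ in view, Polishchuk~\cite{P2} proved that $\phi_g$ sends $W$ to a point. He showed that $\phi_2$ is a birational contraction, that is, its inverse contracts no divisor, and stated the expectation that this remains true for $g>2$. We settle this in every genus.

Our results, over $\CC$, are the following three theorems.

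\begin{thm}[Polishchuk's map]\label{thm:contraction}
Let $g\geq 2$. The map $\phi_g$ is a birational contraction if and only if $g\leq 15$. In this case its exceptional divisors are $W,\Delta_1,\dots,\Delta_{g-1}$.
\end{thm}

\begin{thm}[Extremal divisors]\label{thm:extremal}
Let $g\geq2$ and $g+n\leq 16$, and write $a_S=\sum_{j\in S}a_j$. The divisor $D_{\ua}$ and the boundary divisors $\Delta_{i:S}$ with $i\ne a_S$ span a simplicial face of the pseudo-effective cone of $\Mgnb$, and every effective divisor supported on their union is rigid. In particular, the Weierstrass divisor is rigid and extremal for $2\leq g\leq 15$.
\end{thm}

\begin{thm}[Singular curves in codimension one]\label{thm:boundary}
If $g+n\leq 16$, then outside a closed subset of codimension at least two every curve in $X_{\ua}$ is smooth or has a single singular point, which is a node. If $g\geq 16$, then $X_{(g)}$ contains a divisor whose general curve has a singular point consisting of $14$ concurrent lines in $\Aff^{11}$.
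\end{thm}

The first two theorems are deduced from the third. To bound the number of moduli of a singularity we let its branches collide on a smooth curve. The limit is a unibranch singularity, whose moduli are bounded by the effective weight of its semigroup. For $\delta\leq 15$ this count leaves just two singularities that could occur in codimension one, the node and $12$ general concurrent lines in $\Aff^8$, and the second is not smoothable. At $\delta=16$ a new smoothable singularity appears in codimension one, because $14$ general points of the plane lie on a quartic.

To our knowledge, $W$ was previously known to be extremal only for $g\leq 5$. These cases are due to Rulla~\cite{Rulla}, to Jensen~\cite{J1}\cite{J2}, who used explicit models of curves of low genus, and to Chen~\cite{ChenStrata}, who used Teichm\"uller curves and also treated several $D_{\ua}$ in low genus. The case $\ua=(1,\dots,1)$ is related in every genus to the Abel--Jacobi map, as in Farkas and Verra~\cite{FV}. We do not decide whether $W$ is extremal for $g\geq 16$. Theorem~\ref{thm:contraction} shows that it cannot then be proved by showing that $\phi_g$ is a contraction.

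Comparing the moduli of singular curves with those of smooth curves goes back to Mumford~\cite{Mumford}. The parameter spaces of singularities that we use are Ishii's territories~\cite{Ishii}, whose dimensions and degenerations have recently been studied by Bozlee~\cite{Bozlee}. The effective weight is due to Pflueger~\cite{Pflueger}. The smoothability of concurrent lines was studied by Pinkham~\cite{Pinkham}, Greuel~\cite{Greuel} and Stevens~\cite{Stevens}. The two cases that we need, Lemmas~\ref{lem:twelve} and~\ref{lem:fourteen}, are known, and we include proofs for completeness.

\section{Preliminaries}

\subsection{Divisor theory on $\Mgnb$}
We use the same notation for the moduli stack and its coarse space. The coarse space is normal, projective and $\QQ$-factorial, and on it numerical and $\QQ$-linear equivalence agree. Let $\Delta_0$ be the divisor of curves with a non-separating node. Let $\Delta_{i:S}$ be the divisor of curves with a node separating off a subcurve of genus $i$ marked by $S$, and write $\Delta_i=\Delta_{i:\{1\}}$ when $n=1$. The cotangent classes $\psi_i$ are nef with positive top self-intersection, so $\psi=\sum\psi_i$ is big.

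An effective divisor $D$ is \emph{rigid} if $h^0(mD)=1$ for all $m\geq 1$, and \emph{extremal} if it spans an extremal ray of the pseudo-effective cone. The divisors $D_{\ua}$ are irreducible, as they are images of connected strata of abelian differentials~\cite[\S4]{Mullane}.

\subsection{Curves with a nonspecial divisor}\label{sec:ns}
Consider the moduli stack $U_{\ua}$ of data $(C,p_1,\dots,p_n,v_1,\dots,v_n)$, where $C$ is a reduced connected projective curve of arithmetic genus $g$, the $p_i$ are distinct smooth points, $v_i$ is a nonzero tangent vector at $p_i$, every component of $C$ contains a marked point, and
\begin{equation}\label{eq:ns}
h^1(C,a_1p_1+\dots+a_np_n)=0.
\end{equation}
The torus $T=\Gm^n$ acts by rescaling the $v_i$. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard characters.

\begin{thm}[{Polishchuk \cite[Theorem A]{P1}, \cite[\S1.1]{P2}}]\label{thm:P}
The stack $U_{\ua}$ is an affine scheme of finite type. Its coordinate ring is generated by functions of weights $m\mathbf e_i+q\mathbf e_j$ with $m>a_i$ and $q\geq -a_j$.
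\end{thm}

The linear form $\mathbf e_i\mapsto 1/a_i$ is positive on these weights. Hence the only $T$-invariant functions on a closed $T$-invariant subvariety of $U_{\ua}$ are the constants. The smooth curves form an irreducible open subset of dimension $3g-3+2n$, and $X_{\ua}$ is its closure with the reduced structure. The variety $Y_g$ is the main component of the space denoted $\overline{U}{}^{ns}_{g,1}(g)$ in~\cite{P2}. In speaking of the divisors contracted by $\phi_g^{-1}$ we pass to the normalisation of $Y_g$.

Let $\NN\subset\Mgnb$ be the open substack of stable curves that have at most one node and satisfy~\eqref{eq:ns}. Let $\widetilde\NN\to\NN$ be the $T$-torsor of nonzero tangent vectors at the marked points.

\begin{lem}\label{lem:N}
The substack $\NN$ is disjoint from $D_{\ua}$ and from every $\Delta_{i:S}$ with $i\neq a_S$. The torsor $\widetilde\NN$ is the open subset of $X_{\ua}$ consisting of the curves that are smooth or have a node as their only singular point.
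\end{lem}

\begin{proof}
Since $\NN$ is open and misses $D_{\ua}\cap\Mgn$, it misses $D_{\ua}$. Now let $C$ consist of two smooth curves of genera $i$ and $g-i$, marked by $S$ and its complement and meeting in one node. If~\eqref{eq:ns} holds, then the divisor is nonspecial on each component. An effective nonspecial divisor has degree at least the genus, so $a_S\geq i$ and $g-a_S\geq g-i$. Hence $a_S=i$, and a component has positive genus exactly when it contains a marked point. Therefore $C$ is stable if and only if both components contain marked points. Irreducible curves with at most one node are stable. Finally, being stable with at most one node is an open condition, and stable curves are smoothable.
\end{proof}

\begin{rem}\label{rem:general}
If $C$ is integral and $p\in C$ is general, then $h^1(C,gp)=h^0(\omega_C(-gp))=0$. Indeed, the Wronskian of a basis of $H^0(\omega_C)$ is not identically zero. In particular, $\NN$ meets $\Delta_0$ when $n=1$.
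\end{rem}

\subsection{Territories}
Let $\widetilde R=\prod_{i=1}^r\CC[[t_i]]$ and $t=(t_1,\dots,t_r)$. After ordering its branches and choosing a parameter on each, a reduced curve singularity with $r$ branches and delta invariant $\delta\geq 1$ becomes a subalgebra
\begin{equation*}
R\subset \CC+t\widetilde R\qquad\text{with}\qquad \dim\widetilde R/R=\delta.
\end{equation*}
The conductor has colength at most $2\delta$ in $\widetilde R$ by~\cite[IV.11]{Serre}, so $R$ contains $t^{2\delta}\widetilde R$. These subalgebras therefore form a closed subset $\Ter(r,\delta)$ of a Grassmannian, called a \emph{territory}. For $\delta=1$ there are only the cusp and the node, and $\Ter(1,1)$ and $\Ter(2,1)$ are points.

\begin{ex}\label{ex:lines}
For a subspace $\Lambda\subset\CC^r$ of dimension $h$, put
\begin{equation*}
R_\Lambda=\CC\oplus\Lambda^\perp t\oplus t^2\widetilde R,
\end{equation*}
where $\Lambda^\perp$ is taken for the standard bilinear form. This identifies $\Gr(h,r)$ with the locus in $\Ter(r,r+h-1)$ of subalgebras containing $t^2\widetilde R$. If $\Lambda$ is general and $r\leq\binom{r-h+1}{2}$, then $R_\Lambda$ is the singularity of $r$ concurrent lines in $\Aff^{r-h}$.
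\end{ex}

\subsection{Numerical semigroups}
A \emph{numerical semigroup} $H$ is a submonoid of $\ZZ_{\geq0}$ with finite complement. The elements of the complement are the \emph{gaps}, and the least positive element $e(H)$ is the \emph{multiplicity}. By a \emph{generator} we always mean a member of the minimal generating set. Following Pflueger~\cite{Pflueger}, the \emph{effective weight} is
\begin{equation*}
\ewt(H)=\#\{(a,b)\mid a\text{ a generator},\ b\text{ a gap},\ a<b\}.
\end{equation*}
The following elementary estimate is proved in Section~\ref{sec:appendix}.

\begin{prop}\label{prop:semigroup}
Let $H$ have $\delta$ gaps, where $2\leq\delta\leq 15$. Then
\begin{equation*}
e(H)+\ewt(H)\leq 3\delta-2,
\end{equation*}
unless $H$ is the semigroup $H_0=\{0,12,13,\dots,19,24,25,\dots\}$, for which $\delta=15$, $e=12$ and $\ewt=32$.
\end{prop}

\subsection{A criterion for extremality}
The next lemma is a form of a standard property of divisors of numerical dimension zero~\cite{Nakayama}.

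\begin{lem}\label{lem:criterion}
Let $M$ be a normal $\QQ$-factorial projective variety on which numerical and $\QQ$-linear equivalence agree. Let $N\subset M$ be a nonempty open subset and $E_1,\dots,E_m$ distinct prime divisors disjoint from $N$. Suppose that for some big Cartier divisor $L$ the ring
\begin{equation*}
A=\bigoplus_{k\geq0}H^0(N,kL)
\end{equation*}
is finitely generated with $A_0=\CC$. Then every effective divisor supported on $E=\sum E_j$ is rigid, and the classes of the $E_j$ are linearly independent and span a face of the pseudo-effective cone.
\end{lem}

\begin{proof}
As $A_0=\CC$, a rational function with poles only along $E$ is constant. This gives rigidity and linear independence. Considering a finite set of generators of $A$ of positive degree, we find an integer $c>0$ such that every element of $A_k$ has a pole of order at most $ck$ along each $E_j$.

Suppose that $B_1+B_2\equiv\sum m_jE_j$ with $B_1,B_2$ pseudo-effective and $m_j\geq 0$. We must show that $B_1$ lies in the cone spanned by the $E_j$. Enlarging $B_2$, we may assume that the $m_j$ are integers. For rational $\varepsilon>0$ the classes $B_i+\frac{\varepsilon}{2}L$ are big. The big cone is open, so there are effective $\QQ$-divisors $G_1,G_2$, depending on $\varepsilon$, with
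\begin{equation*}
G:=G_1+G_2-\sum m_jE_j\sim_\QQ\varepsilon L\qquad\text{and}\qquad [G_1]\to B_1\text{ as }\varepsilon\to0.
\end{equation*}
The divisor $G$ is effective away from $E$, so a multiple of it is the divisor of an element of $A$. Hence $G+c\varepsilon E\geq0$. Let $G_1'$ be obtained from $G_1$ by deleting the components $E_j$. Then
\begin{equation*}
0\leq G_1'\leq G+c\varepsilon E\equiv\varepsilon(L+cE).
\end{equation*}
Thus the degree of $G_1'$ with respect to an ample class tends to zero, and so $[G_1']\to0$. It follows that $B_1=\lim[G_1-G_1']$ lies in the closed cone spanned by the $E_j$.
\end{proof}

\section{Singularities with $\delta\leq 15$}

\subsection{Colliding the branches}
We bound the dimension of a territory by specialising to unibranch singularities.

\begin{prop}\label{prop:territory}
Let $2\leq\delta\leq15$ and let $K$ be an irreducible component of $\Ter(r,\delta)$. Then
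\begin{equation*}
r+\dim K\leq 3\delta-2,
\end{equation*}
unless $(r,\delta)=(12,15)$ and $K$ is the Grassmannian $\Gr(4,12)$ of Example~\ref{ex:lines}, in which case $r+\dim K=3\delta-1$.
\end{prop}

\begin{proof}
For $s\in\Aff^1$ put
\begin{equation*}
P_s=\prod_{i=1}^r(x-is),\qquad \mathcal B_s=\CC[x]/(P_s^{2\delta}).
\end{equation*}
The $\mathcal B_s$ form a vector bundle of algebras over $\Aff^1$, with subbundles $P_s\mathcal B_s$ and $P_s^2\mathcal B_s$. Let $\mathcal T$ be the closed subset of the relative Grassmannian consisting of the subalgebras of codimension $\delta$ in $\mathcal B_s$ that lie in $\CC+P_s\mathcal B_s$. It is projective over $\Aff^1$. We have $\mathcal B_1\cong\widetilde R/t^{2\delta}\widetilde R$, and rescaling $x$ identifies the part of $\mathcal T$ over $s\ne0$ with $\Ter(r,\delta)\times\Gm$. Let $\mathcal K$ be the closure of $K\times\Gm$. Its fibre $K_0$ over $s=0$ is nonempty of dimension $\dim K$.

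A point of $K_0$ is a subalgebra $R\subset\CC+x^r\CC[[x]]$ of codimension $\delta$ in $\CC[[x]]$ containing $x^{2\delta r}\CC[[x]]$. The orders of its elements form a numerical semigroup $H$ with $\delta$ gaps and $e(H)\geq r$. The points with a given semigroup $H$ form a locally closed subset, namely the intersection of $K_0$ with a Schubert cell. For each generator $a$ of $H$, the algebra $R$ contains a unique element
\begin{equation*}
x^a+\sum_{b>a,\ b\notin H}c_{ab}x^b,
\end{equation*}
and these elements generate $R$ modulo $x^{2\delta r}$. Hence the $c_{ab}$ give an injective morphism from this subset to $\Aff^{\ewt(H)}$. Only finitely many semigroups occur, so one of those that occur on $K_0$ satisfies
\begin{equation*}
r+\dim K\leq e(H)+\ewt(H).
\end{equation*}
By Proposition~\ref{prop:semigroup} we are done unless $H=H_0$, $\delta=15$, $r=12$ and $\dim K=32$.

In this case the ideals $\mm=R\cap P_s\mathcal B_s$ form a vector bundle on $\mathcal K$, and multiplication gives a map of vector bundles $\mm\otimes\mm\to P_s^2\mathcal B_s$. Every integer at least $24$ is a sum of two nonzero elements of $H_0$. Hence the map is surjective at a point of $K_0$ with semigroup $H_0$, and so on a dense open subset of $\mathcal K$. Thus the general member of $K$ contains $t^2\widetilde R$. This gives $K\subset\Gr(4,12)$, and both have dimension $32$.
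\end{proof}

\subsection{Twelve lines}
The exceptional component is dealt with by Buchweitz's semicontinuity argument. See~\cite[\S\S1--2]{Stevens} for more general statements.

\begin{lem}\label{lem:twelve}
Let $\Lambda\in\Gr(4,12)$ be general. A reduced connected projective curve $C$ whose only singular point has complete local ring $R_\Lambda$ is not smoothable.
\end{lem}

\begin{proof}
Let $g$ be the arithmetic genus of $C$ and $\widetilde C$ the normalisation. Let $\omega_C^{2}$ denote the image of $\omega_C^{\otimes2}$ in the sheaf of rational quadratic differentials on $\widetilde C$. By Rosenlicht's description, the completion of $\omega_C$ at the singular point is
\begin{equation*}
\Lambda\, t^{-2}dt\oplus V t^{-1}dt\oplus\widetilde R\,dt,
\end{equation*}
where $V\subset\CC^{12}$ is the hyperplane of vectors with sum zero. We compute its square, multiplying vectors coordinatewise.

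Twelve general points of $\PP^3$ lie on no quadric, so $\Lambda\cdot\Lambda$ has dimension $10$. Next, $\Lambda\cdot V=\CC^{12}$. Indeed, a vector $c$ orthogonal to $\Lambda\cdot V$ satisfies $c\Lambda\subset\CC\cdot(1,\dots,1)$. If $c\Lambda\ne0$, then $c$ is invertible and $\dim c\Lambda=4$, which is absurd. So $c\Lambda=0$, and $c=0$ because $\Lambda$ contains an invertible vector. This invertible vector also shows that $\omega_C^2$ contains all quadratic differentials with at most double poles. Hence $\omega_C^2/\omega_{\widetilde C}^{\otimes 2}$ has length $10+3\cdot12=46$. As $\delta=15$, we obtain
\begin{equation*}
\chi(\omega_C^2)=3(g-1-15)+46=3g-2.
\end{equation*}

Suppose that $\pi:\mathcal C\to\Spec\CC[[s]]$ is a smoothing. The fibres are Cohen--Macaulay, so the relative dualising sheaf $\omega_\pi$ restricts to $\omega_C$. Let $\mathcal G$ be the quotient of $\omega_\pi^{\otimes2}$ by the sections supported at the singular point of $C$. It has no $s$-torsion, so it is flat and $\chi(\mathcal G|_C)=3g-3$. The natural map $\mathcal G|_C\to\omega_C^2$ is surjective with kernel of finite length. Hence $\chi(\omega_C^2)\leq3g-3$, a contradiction.
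\end{proof}

\section{Divisors of singular curves}\label{sec:boundary}
In this section we prove Theorem~\ref{thm:boundary}. Its two assertions are Propositions~\ref{prop:nodal} and~\ref{prop:extra}.

\subsection{The dimension count}
\begin{lem}\label{lem:count}
Let $Z\subset U_{\ua}$ be an irreducible subvariety whose general curve has $k\geq1$ singular points, with $r_j$ branches and delta invariants $\delta_j$. Suppose that for the general curve the $j$th singularity lies in a closed subset $B_j\subset\Ter(r_j,\delta_j)$, for every ordering of its branches and every choice of parameters. Then $\sum\delta_j\leq g+n-1$ and
\begin{equation*}
\dim Z\leq 3g-3+2n-\sum_{j=1}^k(3\delta_j-r_j-\dim B_j).
\end{equation*}
\end{lem}

\begin{proof}
We are in characteristic zero, so there is a variety $Z'$, finite over a dense open subset of $Z$, over which the curves have a simultaneous normalisation. We may assume that the components of the normalisation are labelled, that the singular points and their preimages are given by sections, and that the quotients $\OO_{\widetilde C}/\OO_C$ form a flat family.

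Let the component $\widetilde C_\alpha$ have genus $g_\alpha$ and contain $n_\alpha$ marked points and $m_\alpha$ preimages of singular points. Then $n_\alpha\geq1$ by the definition of $U_{\ua}$, and $m_\alpha\geq 1$ as $C$ is connected and singular. We have
\begin{equation*}
\sum_\alpha(g_\alpha-1)=g-1-\sum_j\delta_j.
\end{equation*}
There are at most $n$ components, so $\sum\delta_j\leq g+n-1$.

The curve $\widetilde C_\alpha$ with its $n_\alpha+m_\alpha$ points and $n_\alpha$ tangent vectors has no automorphisms, and has $3g_\alpha-3+2n_\alpha+m_\alpha$ moduli. Hence $Z'$ maps to a fine moduli space of dimension
\begin{equation*}
3g-3+2n-\sum_j(3\delta_j-r_j).
\end{equation*}
On a reduced fibre of this map the normalisation, with its points and vectors, is constant. After choosing parameters, the local rings at the singular points give a morphism from the fibre to $\prod B_j$. This morphism has finite fibres, because these data determine the point of $U_{\ua}$. The bound follows.
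\end{proof}

\begin{prop}\label{prop:nodal}
If $g+n\leq16$, then $X_{\ua}\setminus\widetilde\NN$ has codimension at least two in $X_{\ua}$.
\end{prop}

\begin{proof}
Let $Z\subset X_{\ua}$ be a prime divisor consisting of singular curves. By Lemma~\ref{lem:count}, every singular point of its general curve has $\delta_j\leq15$, and
\begin{equation*}
\sum_j\big(3\delta_j-r_j-\dim\Ter(r_j,\delta_j)\big)\leq1.
\end{equation*}
The summand is $1$ for a node and $2$ for a cusp. For $\delta_j\geq2$, Proposition~\ref{prop:territory} shows that it is at least $2$, except that it is $1$ when $(r_j,\delta_j)=(12,15)$. Hence there is exactly one singular point, and it is either a node or of type $(12,15)$.

Suppose it is of type $(12,15)$. The curves in $Z$ are smoothable, so by Lemma~\ref{lem:twelve} the singularity avoids a dense open subset of $\Gr(4,12)$. All other components of $\Ter(12,15)$ have dimension at most $31$. We may therefore apply Lemma~\ref{lem:count} with $\dim B_1\leq31$, and $Z$ has codimension at least $45-12-31=2$. This is a contradiction. So the singular point is a node, and $Z$ meets $\widetilde\NN$ by Lemma~\ref{lem:N}.
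\end{proof}

\subsection{Fourteen lines}
For the family $\Gr(h,r)$ of Example~\ref{ex:lines}, the summand in Lemma~\ref{lem:count} is
\begin{equation*}
3(r+h-1)-r-h(r-h)=7-(h-2)(r-h-5).
\end{equation*}
It equals $1$ for the node $(r,h)=(2,0)$, for $(12,4)$, and for $(14,3)$, where $\delta=16$. In the last case the general member is a hyperplane section of the cone over a smooth curve, as in~\cite{Pinkham} and~\cite[\S1]{Stevens}.

\begin{lem}\label{lem:fourteen}
For general $\Lambda\in\Gr(3,14)$ the singularity $R_\Lambda$ is smoothable.
\end{lem}

\begin{proof}
The coordinate functionals on $\Lambda$ define $14$ general points $q_i$ of the projective plane, and these lie on a smooth quartic $\Gamma$. For suitable trivialisations of the cotangent lines at the $q_i$, the image of the evaluation map $H^0(K_\Gamma)\to\CC^{14}$ is $\Lambda$. Put $Q=\sum q_i$. The fibre of $\OO(Q)$ at $q_i$ is the tangent line, and we give it the dual trivialisation. By Serre duality the image of $H^0(\OO(Q))$ in $\OO(Q)|_Q=\CC^{14}$ is $\Lambda^\perp$. For $k\geq2$ the map $H^0(\OO(kQ))\to\OO(kQ)|_Q$ is surjective, since $(k-1)Q$ is nonspecial.

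Let $A=\bigoplus_{k\geq0}H^0(\OO(kQ))$ and let $s\in A_1$ be the canonical section vanishing on $Q$. Then $A$ is flat over $\CC[s]$ and
\begin{equation*}
A/sA=\CC\oplus\Lambda^\perp t\oplus\bigoplus_{k\geq2}\CC^{14}t^k,
\end{equation*}
whose completion is $R_\Lambda$. The fibres over $s\neq0$ are isomorphic to the smooth curve $\Gamma\setminus Q$.
\end{proof}

\begin{prop}\label{prop:extra}
For $g\geq16$ there is a $\Gm$-invariant prime divisor $Z\subset X_{(g)}$ whose general curve is integral with one singular point $R_\Lambda$, where $\Lambda\in\Gr(3,14)$ is general.
\end{prop}

\begin{proof}
Take a smooth curve $\widetilde C$ of genus $g-16$, distinct points $x_1,\dots,x_{14}$, and a general three-dimensional subspace $\Lambda\subset\bigoplus T_{x_i}\widetilde C$. Gluing the $x_i$ into the singularity $R_\Lambda$ gives an integral curve $C$ of arithmetic genus $g$. Take a general point $p\in C$ and a nonzero tangent vector $v$ at $p$. By Remark~\ref{rem:general} we have $(C,p,v)\in U_{(g)}$.

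A reduced projective curve with smoothable singularities is smoothable~\cite[\S29]{Hartshorne}. So by Lemma~\ref{lem:fourteen} the curve $C$ has a smoothing over $\CC[[s]]$. The point and the vector extend over this family and~\eqref{eq:ns} is an open condition. Hence $(C,p,v)\in X_{(g)}$.

Our choices form an irreducible family, and $(C,p,v)$ determines them up to the order of the $x_i$. The closure $Z$ of the resulting locus therefore has dimension
\begin{equation*}
3(g-16)-3+14+33+2=3g-2=\dim X_{(g)}-1.\qedhere
\end{equation*}
\end{proof}

\section{Contractions and extremal divisors}

\subsection{Polishchuk's map}
\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
The variety $Y_g$ is the geometric quotient by $\Gm$ of the complement of the vertex in $X_{(g)}$. The torsor $\widetilde\NN$ is an invariant open subset of this complement. Hence $\phi_g$ identifies the coarse space $N$ of $\NN$ with an open subset of $Y_g$.

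Let $g\leq15$. By Proposition~\ref{prop:nodal} the complement of $N$ in $Y_g$ has codimension at least two. So $\phi_g^{-1}$ contracts no divisor, and the exceptional divisors of $\phi_g$ are the prime divisors of $\Mgbm$ that miss $N$. By Lemma~\ref{lem:N} and Remark~\ref{rem:general} these are $W,\Delta_1,\dots,\Delta_{g-1}$.

Let $g\geq16$. The divisor of Proposition~\ref{prop:extra} descends to $Y_g$. Let $E$ be a prime divisor above it in the normalisation, and let $y\in E$ be general, so that $\phi_g^{-1}$ is defined at $y$. Take an arc through $y$ whose generic point parameterises a smooth curve. After a finite base change its image in $Y_g$ lifts to the complement of the vertex in $X_{(g)}$. We obtain a smoothing $\mathcal C$ of a curve $C$ as in Proposition~\ref{prop:extra}, whose stable limit is $\phi_g^{-1}(y)$.

After a further base change, semistable reduction gives a proper birational morphism $\mathcal C'\to\mathcal C$ such that the central fibre of $\mathcal C'$ is nodal with smooth components. The surface $\mathcal C$ is normal, as it is Cohen--Macaulay with an isolated singularity. By Zariski's connectedness theorem the fibre of $\mathcal C'\to\mathcal C$ over the singular point of $C$ is connected. This fibre meets the strict transform $\widetilde C$ of $C$ exactly in $x_1,\dots,x_{14}$. Hence the dual graph of the central fibre has first Betti number at least $13$. Stabilisation preserves this number, so the curve $\phi_g^{-1}(y)$ has at least $13$ nodes. Thus $\phi_g^{-1}$ contracts $E$ into a locus of codimension at least $13$, and $\phi_g$ is not a birational contraction.
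\end{proof}

\subsection{The Weierstrass divisor and Logan's divisors}
\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Let $X^\nu$ be the normalisation of the affine variety $X_{\ua}$. The open subset $\widetilde\NN$ is smooth, and its complement has codimension at least two by Proposition~\ref{prop:nodal}. Hence
\begin{equation*}
\OO(\widetilde\NN)=\OO(X^\nu)
\end{equation*}
is a domain finite over $\OO(X_{\ua})$. The sections of $k\psi$ on $\NN$ are the functions on $\widetilde\NN$ of weight $k\sum\mathbf e_i$. Giving a variable $z$ the weight $-\sum\mathbf e_i$, we obtain
\begin{equation*}
\bigoplus_{k\geq0}H^0(\NN,k\psi)=\OO(X^\nu)[z]^T,
\end{equation*}
which is finitely generated. Its degree zero part is a domain finite over $\OO(X_{\ua})^T$. By Theorem~\ref{thm:P} we have $\OO(X_{\ua})^T=\CC$, so the degree zero part is $\CC$.

Now apply Lemma~\ref{lem:criterion} to the coarse spaces of $\NN\subset\Mgnb$, with $L$ a Cartier multiple of $\psi$. By Lemma~\ref{lem:N} we may take the $E_j$ to be $D_{\ua}$ and the $\Delta_{i:S}$ with $i\ne a_S$.
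\end{proof}

For $n=1$ the same argument gives a coefficient inequality for which the Weierstrass divisor is optimal.

\begin{cor}
Let $2\leq g\leq15$, and let $D$ be an effective divisor in $\Mgbm$ of rational class $c_\psi\psi+c_\lambda\lambda+\sum_{i=0}^{g-1}c_i\delta_i$ with $c_0\leq0$. Here $\lambda$ is the Hodge class and $\delta_i$ is the class of $\Delta_i$. Then
\begin{equation*}
c_\psi+\binom{g+1}{2}c_\lambda\geq0,
\end{equation*}
and equality holds only if $D$ is supported on $W\cup\Delta_1\cup\dots\cup\Delta_{g-1}$.
\end{cor}

\begin{proof}
The Wronskian does not vanish on $\NN$, so there $\lambda=\binom{g+1}{2}\psi$. Hence for some $m>0$ the effective divisor $m(D-c_0\Delta_0)$ is cut out on $\widetilde\NN$ by a nonzero element of $\OO(X^\nu)$ of weight $m\big(c_\psi+\binom{g+1}{2}c_\lambda\big)$. This ring is a domain integral over a nonnegatively graded ring, so it has no negative weights. If the weight is zero, then the function is constant and $D$ misses $\NN$.
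\end{proof}

\section{Appendix: The estimate for numerical semigroups}\label{sec:appendix}
We prove Proposition~\ref{prop:semigroup}. Write $e=e(H)\geq 2$, let $F$ be the largest gap, and let $h=\delta+1-e$ be the number of gaps greater than $e$. Since $x$ and $F-x$ cannot both lie in $H$, we have $F\leq2\delta-1$. Thus
\begin{equation*}
e+h\leq16\qquad\text{and}\qquad F\leq29.
\end{equation*}
For a gap $b$ let $\rho(b)$ be the number of generators less than $b$, and put
\begin{equation*}
\Sigma=\sum_{b\notin H,\ b>e}(\rho(b)-3)=\ewt(H)-3h.
\end{equation*}
The inequality to be proved is $\Sigma\leq2e-5$. The generators have distinct residues modulo $e$, which gives the first two of the following observations.

\begin{enumerate}
\item[(a)] If $k$ gaps lie among $e$ consecutive integers, then each of them has $\rho\leq e-k$. Indeed, if $b$ and $b'$ are among these gaps, then $b<b'+e$, so no element of $H$ less than $b$ is congruent to $b'$. If these gaps exceed $e$, they therefore contribute to $\Sigma$ at most
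\begin{equation*}
\varphi(k):=k(e-k-3)=2e-10+(k-2)(e-k-5).
\end{equation*}
\item[(b)] If $2y\leq F+e$, then the set $A\subset\ZZ/e$ of residues of generators less than $y$ is disjoint from $F-A$, and so $|A|\leq e/2$. Indeed, no element of $H$ less than $F+e$ is congruent to $F$.
\item[(c)] Let $e\geq8$. If the product $(k-2)(e-k-5)$ is positive, then both factors are positive, and $2(k-2)+(e-k-5)=e+k-9$. Hence the product is at most $0$ if $k\leq2$, at most $1$ if $e+k\leq12$, and at most $4$ if $e+k\leq15$. If $e+k\leq16$ it is at most $5$, except that it is $6$ for $(e,k)=(12,4)$.
\end{enumerate}

\subsection{The case $e\leq7$}
If $e\leq4$, then $\rho\leq e-1$ by (a), so $\Sigma\leq h(e-4)\leq2e-5$. For $e=2$ this uses $h=\delta-1\geq1$.

Let $5\leq e\leq7$. By (b), a gap $b\leq(F+e)/2$ has $\rho(b)\leq3$. The other gaps lie among $\lceil(F-e)/2\rceil\leq12$ consecutive integers. Divide these into at most $\lceil12/e\rceil$ blocks of length at most $e$. By (a), each block contributes at most $\lfloor(e-3)^2/4\rfloor$. Hence $\Sigma\leq3,4,8$ for $e=5,6,7$ respectively, as required.

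\subsection{The case $e\geq8$ and $F<2e$}
Here $\Sigma\leq\varphi(h)$. By (c) we have $\Sigma\leq2e-5$ unless $e=12$, $h=4$ and each of the four gaps greater than $12$ has $\rho=8$. These gaps are then $20,21,22,23$, and $H=H_0$.

\subsection{The case $e\geq8$ and $2e<F<3e$}
Suppose that the interval $[e,F-e]$ contains $u$ elements of $H$ and $j$ gaps. The symmetry $x\mapsto F-x$ gives $1\leq u\leq j$, and we have $u+j=F-2e+1\leq e$. The remaining $q=h-j\geq1$ gaps greater than $e$ lie in $(F-e,F]$. Hence
\begin{equation*}
\Sigma\leq j(u-3)+\varphi(q),\qquad e+j+q\leq16.
\end{equation*}
If $u\leq3$, then $e+q\leq15$ and (c) gives $\Sigma\leq2e-6$. If $u\geq4$, then $u+2j\leq15$ leaves three possibilities.
\begin{itemize}
\item For $(u,j)=(4,4)$ we have $e+q\leq12$, so $\Sigma\leq4+(2e-9)=2e-5$.
\item For $(u,j)=(4,5)$ we have $e\geq 9$ and $q\leq2$, so $\Sigma\leq5+(2e-10)=2e-5$.
\item For $(u,j)=(5,5)$ we have $e=10$, $q=1$, $F=29$ and $\Sigma\leq16$. Equality would require both $10,\dots,14\in H$ and $\rho(29)=9$. But then $15,\dots,19$ are gaps and $20,\dots,28$ are not generators, so $\rho(29)=5$. Hence $\Sigma\leq15=2e-5$.
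\end{itemize}

\subsection{The case $e\geq8$ and $F>3e$}
Now $e\in\{8,9\}$ and $F=3e+f$ with $1\leq f\leq29-3e$. Let $k_i$ be the number of gaps between $ie$ and $(i+1)e$. Then
\begin{equation*}
k_1\geq k_2\geq k_3\geq1,\qquad k_1+k_2+k_3\leq16-e,\qquad\Sigma\leq\varphi(k_1)+\varphi(k_2)+\varphi(k_3).
\end{equation*}
All elements of $H$ in $[e,2e)$ are generators, so (b) with $y=2e$ gives $k_1\geq e/2$.

If $e=9$, then $(k_1,k_2,k_3)=(5,1,1)$ and the bound on $\Sigma$ is $15$. This bound allows $\rho=4$ for the gap $9+f\leq11$, which in fact has $\rho\leq2$. Hence $\Sigma\leq13=2e-5$.

Let $e=8$, so that $\varphi(k)=k(5-k)\leq 6$ and we need $\Sigma\leq11$. If $k_1\geq5$, then $k_3=1$ and $\Sigma\leq0+6+4$. Suppose that $k_1=4$. The sets $A$ and $f-A$ in (b) then partition $\ZZ/8$. So $[8,8+f]$ consists of $u$ generators and $u$ gaps, where $f=2u-1$ and $1\leq u\leq3$. These gaps have $\rho\leq u$, where the bound allows $\rho=4$. Hence
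\begin{equation*}
\Sigma\leq4-u(4-u)+6+\varphi(k_3),
\end{equation*}
which is at most $11$ if $k_3=1$.

It remains to treat $(k_1,k_2,k_3)=(4,2,2)$. Subtracting $16$ from the two largest gaps shows that $u\geq2$. The numbers $F-a$, for the generators $a\leq8+f$, are gaps between $16$ and $24$, so $u\leq2$. Hence $u=2$ and $F=27$. If $26$ were a gap, then so would be $18$, $10$ and $9$. Together with $11$ this would give three gaps in $[8,11]$. So $25$ is a gap, and the gaps in $[8,11]$ are $9$ and $11$, with $\rho=1$ and $\rho=2$. Therefore $\Sigma\leq(4+6+6)-5=11$. This completes the proof of Proposition~\ref{prop:semigroup}.\qed

\end{document}
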